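\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}

\newcommand{\tw}{\mathsf{tw}}
\newcommand{\bg}{\mathbf{bg}}
\newcommand{\ig}{\mathbf{big}}
\newcommand{\bcg}{\mathbf{bcg}}
\newcommand{\sqgm}{\mathrm{SQG}\mathbf{M}}
\newcommand{\sqgc}{\mathrm{SQG}\mathbf{C}}
\newcommand{\att}{\mathsf{att}}
\newcommand{\G}{\mathcal{G}}

\title{Contraction Bidimensionality of Graphs\\ Excluding an Induced Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent For a connected graph $G$, let $\bcg(G)$ be the largest $k$ such that the uniformly triangulated grid $\Gamma_k$ is a contraction of $G$. Bidimensionality theory handles contraction-closed problems on the classes where treewidth is $O(\bcg^c)$ for some $c<2$. This condition is known as the $\sqgc$ property. Baste and Thilikos established it for intersection graphs of connected sets of apex-minor-free graphs, provided that the degree, counted with multiplicities, is bounded. We prove that it holds, with $c=1$, for every class of bounded degree that excludes an arbitrary graph as an \emph{induced minor}. This is best possible: a hereditary class of bounded degree has the $\sqgc$ property if and only if it excludes an induced minor. For intersection graphs over minor-free classes, and in several other cases, our bound depends only polynomially on the maximum degree.
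\end{abstract}

\section{Introduction}

The treewidth $\tw(G)$ of a graph $G$ is useful to the algorithm designer at both of its extremes. When it is small, dynamic programming is efficient. When it is large, $G$ contains a large grid, and the grid often determines the answer. The quality of the resulting algorithms depends on how large this grid is and on the sense in which $G$ contains it. We start by fixing the relevant containment relations.

\paragraph{Minors, induced minors, and contractions.}
All graphs are finite and simple. A vertex set is \emph{connected} if it induces a non-empty connected graph.

\begin{definition}[Models]
A \emph{model} of $H$ in $G$ is a family $(M_x)_{x\in V(H)}$ of pairwise disjoint connected sets of $G$ such that an edge joins $M_x$ and $M_y$ whenever $xy\in E(H)$. It is \emph{induced} if no edge joins $M_x$ and $M_y$ for distinct non-adjacent $x,y$. We call $H$ a \emph{minor} of $G$ if it has a model in $G$, an \emph{induced minor} if it has an induced model, and a \emph{contraction} if it has an induced model that covers $V(G)$.
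\end{definition}

A class is \emph{hereditary} if it is closed under induced subgraphs, and \emph{monotone} if it is closed under subgraphs.

\subsection{Combinatorics of treewidth}

Let $\boxplus_k$ be the $(k\times k)$-grid and $\Gamma_k$ its uniform triangulation (Definition~\ref{def:grids}). We write $\bg(G)$ and $\ig(G)$ for the largest $k$ such that $\boxplus_k$ is, respectively, a minor and an induced minor of $G$. For connected $G$, we write $\bcg(G)$ for the largest $k$ such that $\Gamma_k$ is a contraction of $G$. Robertson and Seymour~\cite{RS} proved that $\tw$ is bounded by a function of $\bg$. On general graphs this function is at least quadratic, which motivates the following definition (see~\cite{FLST,BT}).

\begin{definition}[$\sqgm$ and $\sqgc$]
Let $1\le c<2$ and let $\G$ be a graph class. We write $\G\in\sqgm(c)$ if there is a $\lambda$ such that $\tw(G)\le\lambda\cdot\bg(G)^c$ for all $G\in\G$. We write $\G\in\sqgc(c)$ if there is a $\lambda$ such that $\tw(G)\le\lambda\cdot\bcg(G)^c$ for all connected $G\in\G$.
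\end{definition}

For hereditary classes, $\sqgc(c)$ implies $\sqgm(c)$, as $\boxplus_k$ is a subgraph of $\Gamma_k$. The two basic results are the following.

\begin{proposition}[Demaine and Hajiaghayi~\cite{DH}]\label{prop:DH}
For every graph $H$, the class of $H$-minor-free graphs is in $\sqgm(1)$.
\end{proposition}

\begin{proposition}[Fomin, Golovach, and Thilikos~\cite{FGT}]\label{prop:FGT}
If $H$ is an apex graph, i.e., $H-v$ is planar for some vertex $v$, then the class of $H$-minor-free graphs is in $\sqgc(1)$.
\end{proposition}

\subsection{Algorithmic implications}\label{sec:alg}

A parameter $\mathbf p$ is \emph{contraction-bidimensional} if it does not increase under contractions and $\mathbf p(\Gamma_k)=\Omega(k^2)$~\cite{DFHT}. On the connected graphs of a class in $\sqgc(1)$, such a parameter satisfies $\tw=O(\sqrt{\mathbf p})$. Hence, if $\mathbf p$ is computable in time $2^{O(\tw)}n^{O(1)}$, then one can compare $\mathbf p(G)$ with $k$ in time $2^{O(\sqrt k)}n^{O(1)}$. This applies, for instance, to \textsc{Dominating Set}, \textsc{Feedback Vertex Set}, and \textsc{Longest Path} (see~\cite{BCKN} for the last two). Under additional separability and expressibility conditions, the same property yields linear kernels~\cite{FLST} and efficient approximation schemes~\cite{FLS}.

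\subsection{Intersection graphs and induced minors}

Beyond minor-free classes, the $\sqgm$ property was obtained for unit disk graphs and map graphs of bounded degree in~\cite{FLS}, and for string graphs with boundedly many crossings per string in~\cite{GKT}. The corresponding step for $\sqgc$ is due to Baste and Thilikos~\cite{BT}.

\begin{definition}[Intersection graphs]
For a class $\G$, let $\mathsf{rig}(\G)$ consist of the intersection graphs of families $\mathcal C$ of connected sets of a graph in $\G$. Let $\mathsf{rig}_d(\G)$ consist of those of maximum degree at most $d$. Let $\mathsf{inter}_d(\G)\subseteq\mathsf{rig}_d(\G)$ consist of those given by a family with $\sum_{C'\in\mathcal C\setminus\{C\}}|C\cap C'|\le d$ for all $C\in\mathcal C$.
\end{definition}

The \emph{extension} $\G^{(c_1,c_2)}$ consists of the graphs obtained from a member of $\G$ by expanding each vertex to a connected set of at most $c_1$ vertices, and then contracting disjoint connected subgraphs of diameter at most $c_2$.

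\begin{proposition}[Baste and Thilikos~\cite{BT}]\label{prop:BT}
Let $\G\in\sqgc(c)$. Then {\rm(i)} $\G^{(c_1,c_2)}\in\sqgc(c)$ for all positive integers $c_1,c_2$, and {\rm(ii)} if $\G$ is monotone, then $\mathsf{inter}_d(\G)\in\sqgc(c)$ for all $d$.
\end{proposition}

With Proposition~\ref{prop:FGT}, this gives their main conclusion: $\mathsf{inter}_d(\G)\in\sqgc(1)$ whenever $\G$ excludes an apex graph as a minor. They asked for wider classes with this property, whether the bound on the degree is needed, and whether interesting classes require an exponent strictly between $1$ and $2$.

If $\G$ excludes a minor, then $\mathsf{rig}(\G)$ excludes an induced minor~\cite{Lee}. Induced minors are therefore a natural setting for these questions, although no representation of the graphs is available there. Write $\Delta$ for the maximum degree. Korhonen~\cite{Kor} proved that $\tw\le\ig^{O(1)}\cdot2^{O(\Delta^5)}$. Bonnet, Hodor, Korhonen, and Masařík~\cite{BHKM} obtained $\tw\le\ig^{O(1)}\cdot\Delta^{O(1)}$ when a fixed induced minor and a fixed biclique subgraph are excluded. The method of these papers, combined with Proposition~\ref{prop:DH}, relates $\tw$ and $\ig$ up to a polylogarithmic factor on induced-minor-free classes of bounded degree. That factor comes from the sparsifier of Chekuri and Chuzhoy~\cite{CC}. Since the method deletes vertices, it does not produce contractions.

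More recently, Hickingbotham~\cite{Hic} bounded the asymptotic dimension of induced-minor-free classes of bounded degree, and Davies~\cite{Dav} showed that string graphs are quasi-isometric to planar graphs. Hickingbotham, Illingworth, Micek, and Walczak~\cite{HIMW} proved that $\tw\le\Delta^{O(1)}$ when a fixed \emph{planar} induced minor is excluded.

\subsection{Our contribution}

\paragraph{Our main result.}
In bounded degree, the exclusion of any induced minor suffices.

\begin{theorem}\label{thm:main}
For every graph $H$ and every integer $d$, the class of $H$-induced-minor-free graphs of maximum degree at most $d$ is in $\sqgc(1)$.
\end{theorem}

We prove this in a quantitative form. A \emph{$(p,b)$-colouring} of a graph is a colouring of its edges with $p$ colours such that every monochromatic connected subgraph has at most $b$ vertices.

\begin{theorem}\label{thm:quant}
For every graph $H$ and every positive integer $p$ there is a $\lambda$ such that, for every positive integer $b$, every connected $H$-induced-minor-free graph $G$ with a $(p,b)$-colouring satisfies
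\[\tw(G)\le\lambda\cdot b^{19p}\cdot\bcg(G).\]
\end{theorem}

Theorem~\ref{thm:main} follows, because a graph of maximum degree at most $d$ has a $(d+1,2)$-colouring by Vizing's theorem. The proof also gives $\tw(G)\le\lambda\cdot b^{4p}\cdot\ig(G)$, which removes the polylogarithmic factor mentioned above.

\paragraph{Consequences.}
First, Theorem~\ref{thm:main} covers every hereditary class of bounded degree that could possibly be covered. In particular, none of these classes requires an intermediate exponent.

\begin{theorem}\label{thm:char}
For a hereditary class $\G$ of bounded maximum degree, the following are equivalent.
\begin{enumerate}
\item $\G$ excludes some graph as an induced minor.
\item $\G\in\sqgc(1)$.
\item $\G\in\sqgc(c)$ for some $c<2$.
\item $\G\in\sqgm(c)$ for some $c<2$.
\end{enumerate}
\end{theorem}

Second, we strengthen Proposition~\ref{prop:BT}(ii) in three ways: the hypothesis is $\sqgm$ instead of $\sqgc$, the sizes of the intersections are unrestricted, and the resulting exponent is $1$.

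\begin{theorem}\label{thm:rig}
If $\G$ is a monotone class in $\sqgm(c)$ for some $c<2$, then $\mathsf{rig}_d(\G)\in\sqgc(1)$ for every $d$. This applies to the class of $H$-minor-free graphs for every $H$.
\end{theorem}

We neither use nor reprove the closure property in Proposition~\ref{prop:BT}(i). It can be applied on top of our results, so all extensions of the classes above are in $\sqgc(1)$ too.

Third, the degree may often be allowed to grow. Asymptotic dimension is defined in Section~\ref{sec:cons}.

\begin{theorem}\label{thm:poly}
Let $\G$ be a class of $H$-induced-minor-free graphs that {\rm(a)} excludes some biclique as a subgraph, or {\rm(b)} has finite asymptotic dimension. Then there is an $a\ge1$ such that every connected $G\in\G$ satisfies
\[\tw(G)\le(\Delta(G)+1)^a\cdot\bcg(G).\]
Hence, for $0<\varepsilon<\frac1{2a}$, the graphs $G\in\G$ with $\Delta(G)+1\le\tw(G)^\varepsilon$ form a class in $\sqgc(\frac1{1-a\varepsilon})$.
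\end{theorem}

Condition (b) holds for string graphs~\cite{Dav}, for $\mathsf{rig}(\G')$ whenever $\G'$ excludes a minor~\cite[Theorem~1.3]{ABD}, and for all $H$-induced-minor-free graphs when $H$ is a string graph~\cite{HIMW}. Some power of $\Delta$ is necessary. Indeed, adding a universal vertex to $\boxplus_k$ gives a $K_6$-minor-free graph of treewidth at least $k$, whose $\bcg$ is bounded because its diameter is at most $2$.

\medskip
Section~\ref{sec:prel} collects notation and elementary facts. In Section~\ref{sec:cons} we derive Theorems~\ref{thm:char}--\ref{thm:poly} from Theorem~\ref{thm:quant}, which is proved in Section~\ref{sec:proof}. Section~\ref{sec:concl} lists some open problems.

\section{Definitions and preliminaries}\label{sec:prel}

We write $[i,j]=\{i,\dots,j\}$ and $[j]=[1,j]$. For a vertex set $X$, $N[X]$ is its closed neighbourhood and $N(X)=N[X]\setminus X$. Two vertex sets \emph{touch} if they intersect or are joined by an edge, and are \emph{anticomplete} otherwise. A vertex is \emph{branching} if it has degree at least $3$. In a graph of maximum degree $d$, a ball of radius $r$ has at most $(d+1)^r$ vertices. The graph $H^{(i)}$ is obtained from $H$ by subdividing every edge $i$ times. It has $H$ as a contraction.

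We write $\kappa_G(A,B)$ for the maximum number of pairwise vertex-disjoint paths of $G$ from $A\cap V(G)$ to $B\cap V(G)$, where one-vertex paths are allowed. By Menger's theorem, this is the minimum size of a set meeting all such paths.

\begin{definition}[Grids]\label{def:grids}
We view $\mathbb Z^2$ as a graph in which points at Euclidean distance $1$ are adjacent. A \emph{rectangle} is the subgraph induced by a product of two intervals, and $\boxplus_k$ is the rectangle $[0,k-1]^2$. The graph $\Gamma_k$ is obtained from $\boxplus_k$ by joining $(i+1,j)$ to $(i,j+1)$ for all $i,j\in[0,k-2]$, and joining $(k-1,k-1)$ to all other vertices outside $[1,k-2]^2$.
\end{definition}

As $\Gamma_1$ is a single vertex, $\bcg(G)\ge1$ for every connected $G$.

\begin{definition}[Treewidth]
A \emph{tree-decomposition} of $G$ assigns a \emph{bag} of vertices of $G$ to each node of a tree, so that every edge lies in a bag and the nodes whose bags contain any given vertex form a non-empty subtree. The \emph{treewidth} $\tw(G)$ is the least $w$ such that some tree-decomposition has all bags of size at most $w+1$.
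\end{definition}

Treewidth does not increase under taking minors, and $|E(G)|\le\tw(G)\cdot|V(G)|$. We use large treewidth through havens.

\begin{proposition}[Seymour and Thomas~\cite{ST}]\label{prop:haven}
For every graph $G$, one can assign to each $Z\subseteq V(G)$ with $|Z|\le\tw(G)$ the vertex set $\beta(Z)$ of a component of $G-Z$, so that $\beta(Z')\subseteq\beta(Z)$ whenever $Z\subseteq Z'$.
\end{proposition}

\begin{observation}\label{obs:contr}
Let $Q$ be obtained from $F$ by contracting disjoint connected sets of at most $b$ vertices each, and let $A^*,B^*$ be the images of $A,B\subseteq V(F)$. Then $\tw(F)+1\le b(\tw(Q)+1)$ and $\kappa_Q(A^*,B^*)\ge\kappa_F(A,B)/b$. To see this, take preimages of bags and of separators, respectively.
\end{observation}

For a non-empty set $S$ of vertices of a connected graph, an \emph{$S$-connector} is an inclusion-minimal connected induced subgraph containing $S$. The next fact is folklore.

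\begin{lemma}\label{lem:conn}
An $S$-connector has maximum degree at most $|S|$ and at most $7|S|$ branching vertices.
\end{lemma}

\begin{proof}
Let $F$ be the connector. We may assume that $|S|\ge2$. By minimality, every vertex of $F$ outside $S$ is a cut vertex, so the leaves of every spanning tree lie in $S$. A spanning tree containing all edges at $v$ has at least $\deg(v)$ leaves, which proves the first assertion.

Fix a spanning tree $T$, and let $B$ consist of $S$ and the branching vertices of $T$. There are at most $|S|$ of the latter, and their degrees in $T$ sum to at most $3|S|$. Thus $|N_T[B]|\le4|S|+3|S|$. Let $v\notin B$ be branching in $F$. Then $F$ has an edge $vw\notin E(T)$. Let $u\neq w$ be the neighbour of $v$ on the path of $T$ from $v$ to $w$. If $u\notin B$, then $T-u$ has exactly two components and $vw$ joins them, although $u$ is a cut vertex of $F$. So $u\in B$, and $v\in N_T[B]$.
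\end{proof}

\section{Proofs of Theorems~\ref{thm:char}, \ref{thm:rig}, and~\ref{thm:poly}}\label{sec:cons}

We begin with a converse of Theorem~\ref{thm:main}, which needs no assumption on degrees.

\begin{lemma}\label{lem:converse}
Every hereditary class $\G\in\sqgm(c)$, where $c<2$, excludes some graph as an induced minor.
\end{lemma}

\begin{proof}
Suppose not. Let $F$ be an $n$-vertex member of a family of cubic expanders, so that $\tw(F)=\Omega(n)$ (see~\cite{GM}). Take an induced model $(M_x)$ of $F^{(2)}$ in some $G\in\G$. For an edge $e=uv$ of $F$ with subdivision vertices $e',e''$, let $P_e$ be a shortest path in $G[M_{e'}\cup M_{e''}]$ from $N(M_u)$ to $N(M_v)$. These paths are induced, are pairwise anticomplete, and have at least two vertices each. Only the first vertex of $P_e$ has a neighbour in $M_u$, and only the last has one in $M_v$.

For $v\in V(F)$, let $S_v$ consist of the three ends of these paths that lie in $N(M_v)$, and let $C_v$ be an $S_v$-connector in $G[M_v\cup S_v]$. Let $G'\in\G$ be induced by the vertices of all $C_v$ and all $P_e$. Then $F$ is a minor of $G'$, so $\tw(G')=\Omega(n)$. Every branching vertex of $G'$ lies in some $S_v$ or is branching in some $C_v$. By Lemma~\ref{lem:conn}, there are at most $24n$ of them. In a model of $\boxplus_k$, each of the $(k-2)^2$ sets representing a vertex of degree $4$ contains a branching vertex. Hence $\bg(G')\le\sqrt{24n}+2$. For large $n$, this contradicts $\G\in\sqgm(c)$.
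\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Theorem~\ref{thm:main} gives $1\Rightarrow2$, the implications $2\Rightarrow3\Rightarrow4$ are immediate, and Lemma~\ref{lem:converse} gives $4\Rightarrow1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rig}]
By Lemma~\ref{lem:converse}, $\G$ excludes some $H$ as an induced minor. Being monotone, it excludes $H$ as a minor. As observed by Lee~\cite{Lee}, $\mathsf{rig}(\G)$ then excludes $H^{(1)}$ as an induced minor. Indeed, an induced model of $H^{(1)}$ would give connected sets $(R_x)_{x\in V(H^{(1)})}$ in a member of $\G$, two of which intersect exactly when their indices are adjacent. For each $uv\in E(H)$ with subdivision vertex $e$, take a shortest path from $R_u$ to $R_v$ inside $R_e$. These paths and the sets $R_v$, $v\in V(H)$, exhibit $H$ as a minor, a contradiction. Now apply Theorem~\ref{thm:main}. The last sentence of the statement follows from Proposition~\ref{prop:DH}.
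\end{proof}

A class has \emph{asymptotic dimension} at most $D$ if there is a function $f$ with the following property. For every $r$, the vertex set of each graph $G$ of the class is covered by $D+1$ families of sets, such that each set has diameter at most $f(r)$ in $G$, and distinct sets of the same family are at distance more than $r$.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
We may assume that $\Delta=\Delta(G)\ge1$. By Theorem~\ref{thm:quant}, it suffices to find a $(p,b)$-colouring with $p=O(1)$ and $b=(\Delta+1)^{O(1)}$.

In case (a), $G$ has a proper vertex colouring with a bounded number of colours in which any two colour classes induce a forest of stars~\cite[Section~4]{BHKM}. Colour each edge by the pair of colours of its ends, and take $b=\Delta+1$.

In case (b), take the $D+1$ families for $r=2$, and colour each edge by a family that covers one of its ends. The sets $N[U]$, for $U$ in one family, are pairwise disjoint. So every monochromatic connected subgraph with an edge lies within one such set, and has at most $(\Delta+1)^{f(2)+1}$ vertices.

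Finally, if $\Delta+1\le\tw(G)^\varepsilon$, the inequality gives $\tw(G)^{1-a\varepsilon}\le\bcg(G)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:quant}}\label{sec:proof}

We may replace $H$ by any graph that contains it as an induced subgraph. So we assume throughout this section that $H$ has minimum degree at least $2$, vertex set $[h]$, and $m$ edges. The constants hidden in $O_H(\cdot)$ depend only on $H$.

The proof has two halves. The first finds an induced grid minor of linear size. We use the technique of contracting and uncontracting small sets, introduced by Korhonen~\cite{Kor}, and applied to a single linkage in~\cite{GKL,HNST} and to edge colourings in~\cite{BHKM}. The difference is that we do not try to preserve treewidth during this process. We preserve only $m$ linkages, which costs a constant factor in each round. These linkages join $h$ prescribed connected sets, and if the resulting graph had small treewidth, we could assemble an induced model of $H$ from them.

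The second half absorbs all remaining vertices into the grid. This may create edges between distant points of the grid, but we show that some square of linear size is incident with none of them. That square is then coarsened to a uniformly triangulated grid.

\subsection{Thinning several linkages at once}

\begin{definition}[Knots and thinnable graphs]
A \emph{knot} of a graph is a component of the subgraph induced by its branching vertices. For an integer $\rho\ge2$, a graph $G$ is \emph{$\rho$-thinnable} if $\Delta(G)<\rho$ and the following holds. For every induced subgraph $F$ of $G$ and all $A_1,B_1,\dots,A_m,B_m\subseteq V(F)$, there is an induced subgraph $F'$ of $F$ whose knots have at most $14m$ vertices each, and such that $\kappa_{F'}(A_j,B_j)\ge\kappa_F(A_j,B_j)/\rho$ for all $j\in[m]$.
\end{definition}

\begin{lemma}\label{lem:round}
Let $F$ be a graph, let $A_1,B_1,\dots,A_m,B_m\subseteq V(F)$, and let $\mathcal D$ be a family of disjoint connected sets of at most $b$ vertices each. Then $F$ has an induced subgraph $F'$ such that
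\begin{itemize}
\item $\kappa_{F'}(A_j,B_j)\ge\kappa_F(A_j,B_j)/b$ for all $j\in[m]$, and
\item for each $D\in\mathcal D$, the graph $F[D\cap V(F')]$ has maximum degree at most $2m$ and at most $14m$ branching vertices.
\end{itemize}
\end{lemma}

\begin{proof}
Contract the members of $\mathcal D$. By Observation~\ref{obs:contr}, for each $j$ the resulting graph has at least $\kappa_F(A_j,B_j)/b$ disjoint paths between the images of $A_j$ and $B_j$. Lift them to disjoint paths of $F$ from $A_j$ to $B_j$, so that each $D\in\mathcal D$ is met by at most one of them, and is met in a subpath. Let $S_D$ be the set of ends of these subpaths, over all $j$. Then $|S_D|\le2m$.

Delete the vertices of $D$ outside some $S_D$-connector of $F[D]$, or all of $D$ if $S_D=\emptyset$. Let $F'$ be the result of doing this for every $D$. Each subpath can be rerouted inside its connector. For fixed $j$ the paths remain disjoint, because no two of them visit the same $D$. The second property is Lemma~\ref{lem:conn}.
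\end{proof}

\begin{lemma}\label{lem:thin}
For every $p$ there is an integer $\mu=\mu(m,p)$ such that every graph with a $(p,b)$-colouring is $\mu b^p$-thinnable.
\end{lemma}

\begin{proof}
Put $d=2mp$, $r=14m+1$, $p'=(d+1)^{2r}$, and $\mu=(d+1)^{rp'}$. The maximum degree is at most $p(b-1)<\mu b^p$. Let an induced subgraph $F$ and $m$ pairs $(A_j,B_j)$ be given.

First apply Lemma~\ref{lem:round} $p$ times. In the $i$-th application, $\mathcal D$ consists of the vertex sets of the components formed by the edges of colour $i$ in the current graph. From then on, every vertex is incident with at most $2m$ edges of colour $i$. We obtain an induced subgraph $F_0$ of maximum degree at most $d$, and each $\kappa(A_j,B_j)$ has dropped by a factor of at most $b^p$.

Greedily partition $V(F_0)$ into sets $V_1,\dots,V_{p'}$ so that distinct vertices of the same set are at distance more than $2r$ in $F_0$. For $i=1,\dots,p'$, obtain $F_i$ from $F_{i-1}$ by Lemma~\ref{lem:round}, where $\mathcal D$ consists of the balls of radius $r$ in $F_{i-1}$ around the vertices of $V_i\cap V(F_{i-1})$. These balls are disjoint and connected, and have at most $(d+1)^r$ vertices each. So in $F'=F_{p'}$, each $\kappa(A_j,B_j)$ has dropped by a further factor of at most $\mu$.

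Suppose that a knot of $F'$ has more than $14m$ vertices. Choose a connected set $K$ of exactly $r$ of them, and a vertex $v\in K$, say $v\in V_i$. Then $N_{F'}[K]$ lies in the ball $D$ of radius $r$ around $v$ in $F_{i-1}$. Hence all $14m+1$ vertices of $K$ are branching in $F[D\cap V(F_i)]$, contrary to the choice of $F_i$.
\end{proof}

We record the following version of the induced Menger theorem of~\cite{GKL,HNST}.

\begin{lemma}\label{lem:menger}
Let $F$ be an induced subgraph of a $\rho$-thinnable graph, and let $A,B\subseteq V(F)$. Then $F$ has at least $\kappa_F(A,B)/(70m\rho)$ pairwise anticomplete connected sets, each meeting both $A$ and $B$.
\end{lemma}

\begin{proof}
Take the subgraph $F'$ given by $m$ copies of the pair $(A,B)$, and contract its knots. In the resulting graph $Q$, no two branching vertices are adjacent. By Observation~\ref{obs:contr}, $Q$ has at least $\kappa_F(A,B)/(14m\rho)$ disjoint paths between the images of $A$ and $B$. An edge between two of these paths has an end of degree at most $2$, which must be an end of its path. Charge the edge to that path. Each path is charged at most twice, so the graph recording which paths touch has average degree at most $4$. By Turán's theorem, at least a fifth of the paths are pairwise anticomplete. Take their preimages in $F'$.
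\end{proof}

\subsection{Induced grids of linear size}

We first treat graphs with small knots. The argument is a variant of one in~\cite{Kor}.

\begin{lemma}\label{lem:knots}
There is an integer $\gamma=\gamma(H)$ such that every $H$-induced-minor-free graph $F$ whose knots have at most $14m$ vertices each satisfies $\tw(F)+1\le\gamma\cdot\ig(F)$.
\end{lemma}

\begin{proof}
Let $Q$ be obtained by contracting the knots, so that every edge of $Q$ has an end of degree at most $2$. We claim that every minor $K$ of $Q$ of minimum degree at least $2$ is an induced minor. Take a model $(M_x)$ of $K$ with the fewest vertices. Suppose that an edge $uv$ joins $u\in M_x$ to $v\in M_y$, where $x,y$ are distinct and non-adjacent, and assume that $\deg_Q(u)\le2$. Since $x$ has two neighbours in $K$, we have $M_x\ne\{u\}$. So the only neighbour of $u$ other than $v$ lies in $M_x$, and $u$ can be removed from the model. This contradiction proves the claim.

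Consequently, $Q$ is $H$-minor-free and $\bg(Q)=\ig(Q)\le\ig(F)$. The lemma follows from Proposition~\ref{prop:DH} and Observation~\ref{obs:contr}.
\end{proof}

Next we find the connected sets that will represent the vertices of $H$. Highly linked connected sets are a standard starting point for grid theorems~\cite{DJGT,RW}. Here we also need their neighbourhoods to be disjoint and to be avoided by the linkages.

\begin{lemma}\label{lem:hubs}
Let $q\ge\rho>\Delta(G)$ be integers, and suppose that $\tw(G)\ge3^{h+1}\rho q$. Then $G$ has connected sets $X_1,\dots,X_h$ such that the sets $Y_i=N[X_i]$ are pairwise disjoint and, with $U=Y_1\cup\dots\cup Y_h$,
\[\kappa_{G-U}(N(Y_i),N(Y_j))\ge q\qquad\text{for all distinct }i,j\in[h].\]
\end{lemma}

\begin{proof}
Let $\beta$ be as in Proposition~\ref{prop:haven}, and put $s_i=3^{h-i+1}q$. We construct $X_i$ together with a set $Z_i$ of size at most $s_i+q\le\frac43s_i$. Write $S_i=Z_1\cup\dots\cup Z_i$ and $S_0=\emptyset$. The size bounds give
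\begin{equation}\label{eq:sizes}
|S_h|\le2\cdot3^hq\qquad\text{and}\qquad\sum_{j>i}|Z_j|\le\tfrac23s_i-2q .
\end{equation}
In particular, every set to which we apply $\beta$ has size at most $3^{h+1}\rho q$.

Given $S_{i-1}$, let $X_i$ be an inclusion-minimal connected subset of $\beta(N[S_{i-1}])$ such that
\begin{equation}\label{eq:hub}
N[X_i]\cap\beta(S_{i-1}\cup Z)\ne\emptyset\qquad\text{whenever }|Z|<s_i.
\end{equation}
Such a set exists, since both $\beta(N[S_{i-1}])$ and $\beta(S_{i-1}\cup Z)$ contain $\beta(N[S_{i-1}]\cup Z)$. If $|X_i|=1$, put $Z_i=N[X_i]$. Otherwise, choose $x\in X_i$ with $X_i\setminus\{x\}$ connected, choose $Z$ showing that $X_i\setminus\{x\}$ violates~\eqref{eq:hub}, and put $Z_i=Z\cup N[x]$. In both cases $|Z_i|\le s_i+q$ and $Y_i$ misses $\beta(S_i)$. Moreover, $Y_i$ is connected, avoids $S_{i-1}$, and meets $\beta(S_{i-1})$. Thus
\begin{equation}\label{eq:nest}
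Y_i\subseteq\beta(S_{i-1})\setminus\beta(S_i),
\end{equation}
and the sets $Y_i$ are pairwise disjoint.

Let $T$ be any set of fewer than $q$ vertices, and put $C=\beta(S_h\cup T)$. By~\eqref{eq:nest}, $C$ is a connected set of $G-U-T$. By Menger's theorem, it suffices to find, for each $i$, a path from $N(Y_i)$ to $C$ in $G-U-T$.

If $|Z|<s_i$, then $\beta(S_{i-1}\cup Z)$ meets $Y_i$ by~\eqref{eq:hub}, and it contains $\beta(S_h\cup T\cup Z)\subseteq C$. So $G-S_{i-1}$ has $s_i$ disjoint paths from $Y_i$ to $C$, each having only its first vertex in $Y_i$. By~\eqref{eq:nest}, all of them meet $Z_i$. As $|Z_i|\le s_i+q$, at most $q$ of them meet $Z_i$ more than once. By~\eqref{eq:sizes}, at most $\frac23s_i-q$ of them meet $T\cup\bigcup_{j>i}Z_j$. Hence one of the paths, say $P$, avoids $T$ and meets $S_h$ in a single vertex $z$, which belongs to $Z_i$.

The path $P$ lies in $\beta(S_{i-1})$, so it avoids $Y_j$ for $j<i$. Its vertices after $z$ lie in $C$. Its vertices before $z$ lie in a component of $G-S_i$ that meets $Y_i$, so they, like $z$, are outside $\beta(S_i)$. Thus $P$ also avoids $Y_j$ for $j>i$. Removing the first vertex of $P$ gives the required path.
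\end{proof}

We now choose one path from each linkage at random, in the spirit of~\cite{RW,KL}.

\begin{lemma}\label{lem:linear}
If $G$ is $\rho$-thinnable and $H$-induced-minor-free, then $\tw(G)=O_H(\rho^4\cdot\ig(G))$.
\end{lemma}

\begin{proof}
Put $w=\gamma\cdot\ig(G)$, $\ell=2m^2(w+\rho^2)$, and $q=\rho\ell$. We show that $\tw(G)<3^{h+1}\rho q$. Suppose not, and take $X_i$, $Y_i$, and $U$ from Lemma~\ref{lem:hubs}. As $G$ is $\rho$-thinnable, $G-U$ has an induced subgraph $F$ with knots of size at most $14m$ that contains, for each edge $e=ij$ of $H$, a family $\mathcal P_e$ of $\ell$ disjoint paths from $N(Y_i)$ to $N(Y_j)$. By Lemma~\ref{lem:knots}, $F$ has a tree-decomposition with bags of size at most $w$.

Extend each $P\in\mathcal P_{ij}$ to a path $\hat P$ by adding a vertex of $Y_i$ at one end and a vertex of $Y_j$ at the other. The added vertices have neighbours outside $U$, so they lie in $N(X_i)$ and $N(X_j)$. Thus $\hat P$ is disjoint from $X_1,\dots,X_h$, and among these sets it touches exactly $X_i$ and $X_j$.

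Fix distinct $e,f\in E(H)$. We count the pairs $(P,P')\in\mathcal P_e\times\mathcal P_f$ for which $\hat P$ and $\hat P'$ touch. Consider the bipartite graph with sides $\mathcal P_e$ and $\mathcal P_f$ in which touching paths are adjacent. Replacing each bag of $F$ by the paths that meet it gives a tree-decomposition of this graph with bags of size at most $2w$. So $P$ and $P'$ touch for at most $4\ell w$ pairs. If $\hat P$ and $\hat P'$ touch but $P$ and $P'$ do not, then a vertex added to one of $P,P'$ is within distance $2$ of the other. There are $4\ell$ added vertices, counted with repetition, and each is within distance $2$ of at most $\rho^2$ paths of the other family. The total count is therefore at most $4\ell(w+\rho^2)=2\ell^2/m^2$.

Choose $P_e\in\mathcal P_e$ uniformly and independently for each $e$. The probability that two of the paths $\hat P_e$ touch is at most $\binom m2\cdot\frac2{m^2}<1$. So for some choice they are pairwise anticomplete. Together with $X_1,\dots,X_h$, they form an induced model of $H^{(1)}$, a contradiction.
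\end{proof}

\subsection{Jumps over an induced grid}

Many well-separated jumps over a grid create any prescribed minor. This principle is behind the Flat Wall Theorem (see~\cite{KTW}) and Proposition~\ref{prop:FGT}; see also~\cite{Hic} for the induced setting. We need a quantitative version in which a jump may have unwanted neighbours in the grid. For the rest of this section, put
\[n=30000\,m^4\rho^4,\qquad s=6\rho^2n,\qquad t=2\rho n+1,\qquad L=4(s+h+1),\qquad\nu=12tn.\]

\begin{definition}[Contacts and jump systems]
Let $(M_z)_{z\in R}$ be an induced model of a rectangle $R$ in $G$. For $\Phi\subseteq R$, write $M(\Phi)=\bigcup_{z\in\Phi}M_z$. A \emph{contact} of a set $J\subseteq V(G)\setminus M(R)$ is a pair $(a,z)\in J\times R$ such that $a$ has a neighbour in $M_z$. Let $\att(J)$ be the set of points $z$ that occur in these pairs. We write $x(z)$ for the first coordinate of a point $z$. A point $(x,y)$ is \emph{deep} in $R$ if $[x-L,x+L]\times[y-L,y+L]\subseteq R$.

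A \emph{jump system} consists of pairwise disjoint connected sets $J_1,\dots,J_n\subseteq V(G)\setminus M(R)$ and points $u_i,v_i\in\att(J_i)$ such that
\begin{itemize}
\item $J_1\cup\dots\cup J_n$ has at most $s$ contacts, and
\item the $2n$ points $u_1,v_1,\dots,u_n,v_n$ are deep in $R$, and their first coordinates differ pairwise by at least $L$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:jumps}
If an induced model of a rectangle in a $\rho$-thinnable graph $G$ has a jump system, then $H$ is an induced minor of $G$.
\end{lemma}

\begin{proof}
Let $W=J_1\cup\dots\cup J_n$. Choose $a_i,b_i\in J_i$ with neighbours in $M_{u_i}$ and $M_{v_i}$, respectively. Apply Lemma~\ref{lem:menger} to $G[W]$, $\{a_1,\dots,a_n\}$, and $\{b_1,\dots,b_n\}$. We obtain $n'\ge n/(70m\rho)$ pairwise anticomplete connected subsets of $W$, and the choice of $n$ and $s$ gives $(n')^2>m^2s$. Each of these sets $K$ contains some $a_i$ and some $b_j$. Fix such $i$ and $j$, and call $u_i,v_j\in\att(K)$ the \emph{terminals} of $K$. Different sets have different terminals.

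Say that $K$ \emph{obstructs} $K'\ne K$ if $\att(K)$ meets the column of a terminal of $K'$. Each contact of $W$ accounts for at most one such ordered pair. So the expected number of such pairs within a uniformly random collection of $m$ of the sets is at most $s\cdot m^2/(n')^2<1$. Choose $m$ sets none of which obstructs another, and name them $K_e$, $e\in E(H)$. Label the two terminals of $K_e$ by the two ends of $e$. From now on, only these $2m$ points are called terminals.

\begin{claim}\label{cl:route}
There are pairwise anticomplete connected sets $D_1,\dots,D_h\subseteq R$ such that $D_j$ contains all terminals with label $j$, and every point of $D_j\cap\att(W)$ lies in the column of such a terminal.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:route}]
Call a row or column \emph{free} if its coordinate is even and it misses $\att(W)$. Put $\ell=2(s+h)$, so that $L=2\ell+4$. Any $\ell$ consecutive rows, or columns, include $h$ free ones. Choose free rows $y_1<\dots<y_h$ among the lowest $\ell$ rows of $R$, and free rows $y'_1<\dots<y'_h$ among the highest $\ell$ rows. Initially, $D_j$ is the row $y_j$.

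For each terminal $(x,y)$, say with label $i$, do the following. Choose free columns
\[x-\ell-1\le x_h^-<\dots<x_1^-\le x-2\qquad\text{and}\qquad x+2\le x_1^+<\dots<x_h^+\le x+\ell+1.\]
Add to $D_i$ the vertical segment from $(x,y_i)$ to $(x,y)$. For each $j>i$, replace in $D_j$ the bottom side of the rectangle $[x_j^-,x_j^+]\times[y_j,y_j']$ by its other three sides. The sets $D_j$ with $j<i$ are not changed.

As the terminal is deep, all this takes place in $R$, and $y_h+2\le y\le y_1'-2$. The detours are nested around the new segment of $D_i$, and distinct parallel free lines are at distance at least $2$. So the sets stay connected and pairwise anticomplete. The changes are confined to the columns $[x-\ell-1,x+\ell+1]$, and for different terminals these intervals are at distance at least $2$. Finally, every point used lies on a free line or on a vertical segment leading to a terminal with the right label.
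\end{proof}

The sets $M(D_j)$ are connected and pairwise anticomplete in $G$. If $j$ is an end of $e$, then $K_e$ touches $M(D_j)$. Conversely, if $K_e$ touches $M(D_j)$, then $\att(K_e)$ meets the column of a terminal with label $j$. As $K_e$ obstructs no other chosen set, this terminal belongs to $K_e$, and $j$ is an end of $e$. So the sets $M(D_j)$ and $K_e$ form an induced model of $H^{(1)}$.
\end{proof}

\subsection{From induced grids to triangulated grids}

\begin{lemma}\label{lem:flat}
Let $G$ be connected, $\rho$-thinnable, and $H$-induced-minor-free. Let $w\ge4L$ be an integer, let $k=(2\nu+1)w$, and let $(M_z)_{z\in R}$ be an induced model of $R=[k]^2$ in $G$. Then there are a map $\pi\colon V(G)\to R$ and a $(w\times w)$-square $B\subseteq R$ such that
\begin{itemize}
\item for every $z\in R$, the set $\pi^{-1}(z)$ is connected and contains $M_z$, and
\item every edge $aa'$ of $G$ with $\pi(a)\in B$ satisfies $\|\pi(a)-\pi(a')\|_\infty<L$.
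\end{itemize}
\end{lemma}

\begin{proof}
Call the vertices of $N(M(R))$ \emph{ports}. As $G$ is connected, we can choose, for each component $C$ of $G-N[M(R)]$, a port $a_C$ with a neighbour in $C$. For each vertex $a$, define $\pi(a)$ and a set $J(a)$ as follows.
\begin{itemize}
\item If $a\in M_z$, then $\pi(a)=z$ and $J(a)=\emptyset$.
\item If $a$ is a port, then $\pi(a)$ is any point of $\att(\{a\})$ and $J(a)=\{a\}$.
\item If $a$ lies in the component $C$, then $\pi(a)=\pi(a_C)$ and $J(a)=V(C)\cup\{a_C\}$.
\end{itemize}
The first property is clear. Suppose that the second fails for each of the squares $B_i=[(2i-1)w+1,2iw]^2$, $i\in[\nu]$. Choose edges $a_ia_i'$ such that $u_i=\pi(a_i)\in B_i$ and $v_i=\pi(a_i')$ satisfy $\|u_i-v_i\|_\infty\ge L$, and put $J_i=J(a_i)\cup J(a_i')$. Since the model is induced, $a_i$ and $a_i'$ are not both in $M(R)$, and if one of them is, then the other is a port. In all cases, $J_i$ is a connected subset of $V(G)\setminus M(R)$ with $u_i,v_i\in\att(J_i)$. It contains at most two ports, so it has at most $2\rho$ contacts.

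After exchanging the two coordinates if necessary, there is a set $I$ of $\nu/2=6tn$ indices with $|x(u_i)-x(v_i)|\ge L$. We consider only these indices. The points $u_i$ lie in $[w+1,k-w]^2$, and their first coordinates differ pairwise by more than $4L$.

\begin{claim}\label{cl:tree}
Let $R'\subseteq R$ be a rectangle, and let $\Phi\subseteq R$ be a possibly empty set anticomplete to $R'$. Let $I'$ be a set of $t$ indices $i$ for which $u_i$ is deep in $R'$. Then $W=M(\Phi)\cup\bigcup_{i\in I'}J_i$ is not connected.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:tree}]
Restrict the model to $R'$. The set $W$ avoids $M(R')$, and $M(\Phi)$ has no contacts, so $W$ has at most $2\rho t\le s$ contacts. For $i\in I'$, place a token on a vertex of $J_i$ that has a neighbour in $M_{u_i}$. Each vertex receives fewer than $\rho$ tokens.

Suppose that $G[W]$ has a spanning tree, and root it. Take a deepest vertex whose subtree carries at least two tokens, and cut off that subtree. It carries fewer than $2\rho$ tokens, because the subtree of each child carries at most one. As $t>2\rho n$, we can do this $n$ times. The $n$ subtrees, each with the points $u_i$ of two of its tokens, form a jump system for the model of $R'$. This contradicts Lemma~\ref{lem:jumps}.
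\end{proof}

For $x_0\in[k]$, let $\Phi(x_0)$ be the set of points $z\in R$ that are not deep in $R$ or satisfy $|x(z)-x_0|<L$. This set is connected.

\begin{claim}\label{cl:few}
{\rm(a)} For each $i$, fewer than $2t$ indices $j$ satisfy $J_i\cap J_j\ne\emptyset$. {\rm(b)} For each $x_0\in[k]$, fewer than $2t$ indices $j$ satisfy $v_j\in\Phi(x_0)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:few}]
(a) If $J_i$ and $J_j$ share a vertex of a component $C$, then they share $a_C$. So intersecting sets always share a port. By Claim~\ref{cl:tree} with $R'=R$ and $\Phi=\emptyset$, each port lies in fewer than $t$ of the sets $J_j$.

(b) The two, possibly empty, rectangles
\[[L+2,\,x_0-L-1]\times[L+2,\,k-L-1]\qquad\text{and}\qquad[x_0+L+1,\,k-L-1]\times[L+2,\,k-L-1]\]
are anticomplete to $\Phi(x_0)$. A point $u_j$ is deep in one of them unless $|x(u_j)-x_0|\le2L$, which happens for at most one $j$. So if $2t$ indices satisfy $v_j\in\Phi(x_0)$, then for $t$ of them $u_j$ is deep in the same rectangle. Each of the corresponding sets $J_j$ touches the connected set $M(\Phi(x_0))$. This contradicts Claim~\ref{cl:tree}.
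\end{proof}

Discard from $I$ the indices $j$ for which $v_j$ is not deep in $R$. By Claim~\ref{cl:few}(b), there are fewer than $2t$ of them. Then repeatedly select a remaining index $i$, and discard every $j$, including $i$ itself, such that
\[J_j\cap J_i\ne\emptyset,\qquad\text{or}\qquad v_j\in\Phi(x(u_i))\cup\Phi(x(v_i)),\qquad\text{or}\qquad|x(u_j)-x(v_i)|<L.\]
Each step discards at most $3(2t-1)+1<6t$ indices, so we can select $n$ indices. The selected sets $J_i$ have at most $2\rho n\le s$ contacts in total. With their points $u_i,v_i$, they form a jump system, contrary to Lemma~\ref{lem:jumps}.
\end{proof}

It remains to hide the short edges. As in~\cite{FGT,BT}, we pass to a coarser grid.

\begin{lemma}\label{lem:bricks}
If $G$ is connected, $\rho$-thinnable, and $H$-induced-minor-free, then $\ig(G)=O_H(\rho^{15}\cdot\bcg(G))$.
\end{lemma}

\begin{proof}
Put $q=\bcg(G)+1$ and $w=8qL$. As $\nu=O_H(\rho^9)$ and $L=O_H(\rho^6)$, it suffices to prove that $\ig(G)<(2\nu+1)w$. Suppose not, and take $R$, $\pi$, and $B$ from Lemma~\ref{lem:flat}. Under $\pi$, connected subsets of $R$ have connected preimages, and adjacent points have touching preimages. Translate the coordinates so that $B\supseteq[-3L,(3q+2)L-1]^2$.

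Partition $\mathbb Z^2$ into the \emph{bricks}
\[T_{i,j}=[(2i+j)L,\,(2i+j+2)L-1]\times[jL,\,(j+1)L-1],\qquad(i,j)\in\mathbb Z^2.\]
The bricks with $(i,j)\in[-1,q]^2$ lie in $B$. Call two bricks \emph{neighbours} if their indices differ by $\pm(1,0)$, $\pm(0,1)$, or $\pm(1,-1)$. Neighbours are joined by an edge of $\mathbb Z^2$. Any other two distinct bricks are at $\ell_\infty$-distance more than $L$. Hence, for $(i,j)\in[0,q-1]^2$, the set $\pi^{-1}(T_{i,j})$ touches the preimage of another brick if and only if that brick is one of the six neighbours of $T_{i,j}$.

Let $\Omega$ be obtained from $R$ by removing the bricks with $(i,j)\in[0,q-1]^2$. The removed set avoids the boundary cycle of $R$ and meets every row in an interval, so $\Omega$ is connected. By the previous paragraph, $\pi^{-1}(\Omega)$ touches the preimage of a removed brick $T_{i,j}$ exactly when $(i,j)\notin[1,q-2]^2$.

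Now contract $\pi^{-1}(\Omega\cup T_{q-1,q-1})$, and contract $\pi^{-1}(T_{i,j})$ for every other $(i,j)\in[0,q-1]^2$. These sets are connected and partition $V(G)$, and their adjacencies are exactly those of $\Gamma_q$. This contradicts $q>\bcg(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Let $G$ be a connected $H$-induced-minor-free graph with a $(p,b)$-colouring.
\begin{itemize}
\item By Lemma~\ref{lem:thin}, $G$ is $\rho$-thinnable for $\rho=\mu(m,p)\cdot b^p$.
\item By Lemma~\ref{lem:linear}, $\tw(G)=O_H(\rho^4\cdot\ig(G))$.
\item By Lemma~\ref{lem:bricks}, $\ig(G)=O_H(\rho^{15}\cdot\bcg(G))$.
\end{itemize}
Therefore $\tw(G)\le\lambda\cdot b^{19p}\cdot\bcg(G)$, where $\lambda$ depends only on $H$ and $p$.
\end{proof}

\section{Conclusions and open problems}\label{sec:concl}

On hereditary classes of bounded degree, the $\sqgm$ and $\sqgc$ properties coincide, and both amount to the exclusion of an induced minor. The results of Section~\ref{sec:alg} are thus available on all induced-minor-free classes of bounded degree, for the problems that meet their respective conditions. Neither hypothesis of Theorem~\ref{thm:char} can be dropped. The $K_6$-minor-free graphs have the $\sqgm$ property but not the $\sqgc$ property. The three-dimensional grids, a non-hereditary class, are in $\sqgm(\frac43)$ but not in $\sqgm(1)$~\cite{BT}. We leave three questions open.

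\begin{itemize}
\item Does Theorem~\ref{thm:poly} hold without (a) or (b)? In general, our proof gives only $\tw\le2^{\Delta^{O_H(1)}}\cdot\bcg$ for $\Delta\ge2$. It would suffice to show that $H$-induced-minor-free graphs have $(O_H(1),\Delta^{O_H(1)})$-colourings. This would follow from the conjecture that they have finite asymptotic dimension (see~\cite{HIMW}).
\item Is every induced-minor-free class of bounded degree contained in an extension $\G^{(c_1,c_2)}$ of an apex-minor-free class $\G$? Together with Propositions~\ref{prop:FGT} and~\ref{prop:BT}(i), a positive answer would give a structural explanation of Theorem~\ref{thm:main}.
\item For fixed $d$, can the constant in Theorem~\ref{thm:main} be made polynomial in the size of $H$?
\end{itemize}

\begin{thebibliography}{99}\small
\bibitem{ABD} T.~Abrishami, M.~Briański, J.~Davies, X.~Du, J.~Masaříková, P.~Rzążewski, and B.~Walczak. Burling graphs in graphs with large chromatic number. In \emph{SODA}, 2026.
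\bibitem{BT} J.~Baste and D.~M. Thilikos. Contraction bidimensionality of geometric intersection graphs. arXiv:2207.09751, 2022.
\bibitem{BCKN} H.~L. Bodlaender, M.~Cygan, S.~Kratsch, and J.~Nederlof. Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth. \emph{Inform. and Comput.}, 243, 2015.
\bibitem{BHKM} É.~Bonnet, J.~Hodor, T.~Korhonen, and T.~Masařík. Treewidth is polynomial in maximum degree on weakly sparse graphs excluding a planar induced minor. arXiv:2312.07962 (revised version).
\bibitem{CC} C.~Chekuri and J.~Chuzhoy. Degree-3 treewidth sparsifiers. In \emph{SODA}, 2015.
\bibitem{Dav} J.~Davies. String graphs are quasi-isometric to planar graphs. arXiv:2510.19602, 2025.
\bibitem{DFHT} E.~D. Demaine, F.~V. Fomin, M.~Hajiaghayi, and D.~M. Thilikos. Subexponential parameterized algorithms on bounded-genus graphs and $H$-minor-free graphs. \emph{J. ACM}, 52, 2005.
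\bibitem{DH} E.~D. Demaine and M.~Hajiaghayi. Linearity of grid minors in treewidth with applications through bidimensionality. \emph{Combinatorica}, 28, 2008.
\bibitem{DJGT} R.~Diestel, T.~R. Jensen, K.~Yu. Gorbunov, and C.~Thomassen. Highly connected sets and the excluded grid theorem. \emph{J. Combin. Theory Ser. B}, 75, 1999.
\bibitem{FGT} F.~V. Fomin, P.~A. Golovach, and D.~M. Thilikos. Contraction obstructions for treewidth. \emph{J. Combin. Theory Ser. B}, 101, 2011.
\bibitem{FLS} F.~V. Fomin, D.~Lokshtanov, and S.~Saurabh. Excluded grid minors and efficient polynomial-time approximation schemes. \emph{J. ACM}, 65, 2018.
\bibitem{FLST} F.~V. Fomin, D.~Lokshtanov, S.~Saurabh, and D.~M. Thilikos. Bidimensionality and kernels. arXiv:1606.05689, 2016.
\bibitem{GKL} P.~Gartland, T.~Korhonen, and D.~Lokshtanov. On induced versions of Menger's theorem on sparse graphs. arXiv:2309.08169, 2023.
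\bibitem{GKT} A.~Grigoriev, A.~Koutsonas, and D.~M. Thilikos. Bidimensionality of geometric intersection graphs. arXiv:1308.6166, 2013.
\bibitem{GM} M.~Grohe and D.~Marx. On tree width, bramble size, and expansion. \emph{J. Combin. Theory Ser. B}, 99, 2009.
\bibitem{HNST} K.~Hendrey, S.~Norin, R.~Steiner, and J.~Turcotte. On an induced version of Menger's theorem. arXiv:2309.07905, 2023.
\bibitem{Hic} R.~Hickingbotham. Induced minors, asymptotic dimension, and Baker's technique. arXiv:2508.06190, 2025.
\bibitem{HIMW} R.~Hickingbotham, F.~Illingworth, P.~Micek, and B.~Walczak. Asymptotic dimension of graphs excluding an induced or fat minor. arXiv:2610.22495, 2026.
\bibitem{KTW} K.~Kawarabayashi, R.~Thomas, and P.~Wollan. A new proof of the flat wall theorem. \emph{J. Combin. Theory Ser. B}, 129, 2018.
\bibitem{Kor} T.~Korhonen. Grid induced minor theorem for graphs of small degree. \emph{J. Combin. Theory Ser. B}, 160, 2023.
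\bibitem{KL} T.~Korhonen and D.~Lokshtanov. Induced-minor-free graphs: separator theorem, subexponential algorithms, and improved hardness of recognition. In \emph{SODA}, 2024.
\bibitem{Lee} J.~R. Lee. Separators in region intersection graphs. In \emph{ITCS}, 2017.
\bibitem{RW} B.~A. Reed and D.~R. Wood. Polynomial treewidth forces a large grid-like-minor. \emph{European J. Combin.}, 33, 2012.
\bibitem{RS} N.~Robertson and P.~D. Seymour. Graph minors. V. Excluding a planar graph. \emph{J. Combin. Theory Ser. B}, 41, 1986.
\bibitem{ST} P.~D. Seymour and R.~Thomas. Graph searching and a min-max theorem for tree-width. \emph{J. Combin. Theory Ser. B}, 58, 1993.
\end{thebibliography}

\end{document}
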